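\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title{Optimal toric test-configurations by nearest point projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Sz\'ekelyhidi's theorem that a K-unstable toric
  variety has an optimal destabilising convex function, unique up to scale.
  The function is obtained by projecting a constant onto a closed convex
  subset of $L^2$, and its properties follow by comparing the projection
  with two explicit families of competitors. No compactness theorem is
  needed. We also give short proofs of the two applications of the theorem,
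  to the decomposition into semistable pieces and to the Calabi flow.
\end{abstract}

\section{Introduction}

When a torus acts linearly on a vector space, the optimal one-parameter
subgroup destabilising a vector is given by the point of its weight polytope
nearest to the origin (see Kempf~\cite{Kem78} and Kirwan~\cite{Kir84}). In
Donaldson's theory of K-stability for toric varieties~\cite{Don02},
one-parameter subgroups are replaced by convex functions on the moment
polytope, and Sz\'ekelyhidi~\cite{Sze08} proved that an optimal destabiliser
exists in this setting too. The purpose of this paper is to show that the
nearest point construction proves his theorem directly.

More has since been learned about the optimal function. Li, Lian and
Sheng~\cite{LLS} showed that it is bounded. Li, Sheng and Yao~\cite{LSY}
showed that it is continuous up to the boundary, described it as the
minimiser of a quadratic functional, and approximated it by optimal Chow
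destabilisers. On a general K\"ahler manifold an optimal destabilising
geodesic ray was constructed by Xia~\cite{Xia21} using the weak Calabi flow,
and by Zhang~\cite{Zha26} using Ekeland's principle. Both constructions rest
on the pluripotential theory of the K-energy.

Let $P\subset\mathbf{R}^n$ be the open moment polytope of a polarised toric
variety, with Lebesgue measure $d\mu$ and canonical boundary measure
$d\sigma$. Let $P^*$ consist of $P$ together with the relative interiors of
its facets. We write $\cC_1$ for the cone of continuous convex functions on
$P^*$ that are $d\sigma$-integrable, and put $\cC=\cC_1\cap L^2(P)$. Norms
and inner products are always those of $L^2(P,d\mu)$. For $h\in L^2(P)$ and
$f\in\cC$ set
\[ \cL_h(f)=\int_{\partial P}f\,d\sigma-\int_P hf\,d\mu. \]
The Futaki invariant is $\cL=\cL_{\hat S}$, where $\hat S$ is the constant
$\sigma(\partial P)/\mu(P)$. The variety is called unstable if $\cL$ takes a
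negative value, and an optimal destabiliser is a minimiser of
\[ W(f)=\frac{\cL(f)}{\Vert f\Vert}. \]
In Section~\ref{sec:optimal} we prove the main result of~\cite{Sze08},
Theorem 4 of that paper.

\begin{thmmain}[Sz\'ekelyhidi]
  On an unstable toric variety, $W$ attains its minimum over
  $\cC\setminus\{0\}$. The minimisers are the positive multiples of a single
  function $\Phi$ with $\cL(\Phi)=-\Vert\Phi\Vert^2$. The function
  $B=\hat S-\Phi$ satisfies
  \[ \cL_B\geqslant0\ \text{ on }\cC,\qquad \cL_B(\Phi)=0, \]
  and $\Phi$ is the only element of $\cC$ for which these two conditions
  hold.
\end{thmmain}

The proof in~\cite{Sze08} first passes to a relative problem which is
invariant under adding affine functions. It bounds the new functional from
below by a norm comparison for normalised convex functions, and then applies
Donaldson's compactness theorem to a minimising sequence. Semicontinuity and
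a first variation argument finish the proof. As a consequence it is shown
there that $B$ has the least norm in the closed convex set
\[ E=\{h\in L^2(P)\,|\,\cL_h\geqslant0\text{ on }\cC\}, \]
and Sz\'ekelyhidi remarks that, seen in this way, the theorem says that the
element of least norm is concave.

We start from this remark, and \emph{define} $B$ to be the point of $E$
nearest to $\hat S$. Comparing $B$ with $B-\partial_v^2\psi$, for a bump
function $\psi$, shows that $\hat S-B$ is convex. Comparing $B$ with a
density obtained by spreading $d\sigma$ over a thin collar gives the sharp
bound for the boundary integral of $\hat S-B$. These two comparisons replace
all of the steps listed above. From~\cite{Sze08} we keep the set $E$ and the
use of the Cauchy-Schwarz inequality to pass from the two conditions to
minimality, but we assume none of its results. The first comparison has a
finite dimensional relative in~\cite{LSY}, where the shortest vector of a
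secondary polytope is shown to be convex. Optimality conditions of the same
type also occur in Rochet and Chon\'e's work~\cite{RC98} on variational
problems with a convexity constraint.

The last two sections treat the applications given in~\cite{Sze08}, and are
not needed for Theorem~\ref{thm:main}. In Section~\ref{sec:HN} we show that
a piecewise linear $\Phi$ cuts $P$ into semistable pieces. Here perturbing
one affine piece of $\Phi$ replaces the Cartier-Fell-Meyer theorem. In
Section~\ref{sec:Calabi} we show that along a Calabi flow defined for all
time the scalar curvature tends to $B$ in $L^2$.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:Calabi} we use only that $P$ is a bounded open convex
polytope, and that on each facet $d\sigma$ is a positive multiple of
Lebesgue measure. We need two textbook facts.

\begin{enumerate}
  \item[(a)] If $E$ is a non-empty closed convex subset of a real Hilbert
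    space and $a$ is any point, there is a unique $b\in E$ nearest to $a$.
    It satisfies $\langle a-b,h-b\rangle\leqslant0$ for all $h\in E$.
  \item[(b)] A locally integrable function $f$ on $P$ agrees almost
    everywhere with a convex function if and only if
    $\int_P f\,\partial_v^2\psi\,d\mu\geqslant0$ for all $v\in\mathbf{R}^n$
    and all non-negative $\psi\in C_c^\infty(P)$. This is the second
    derivative test for distributions (see~\cite[Section 4.1]{Hor}).
\end{enumerate}

Place the origin at the barycentre of $P$. In the polar coordinates $x=ry$,
with $0<r\leqslant1$ and $y\in\partial P$, we have
\begin{equation}\label{eq:polar}
  d\mu=c(y)\,r^{n-1}\,dr\,d\sigma(y),
\end{equation}
where $c$ is a positive constant on each facet. Writing $\bar f$ for the
mean of $f$ over $P$, the definition of $\hat S$ gives
\begin{equation}\label{eq:L}
  \cL(f)=\int_{\partial P}(f-\bar f)\,d\sigma.
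\end{equation}

As in~\cite{Don02} we approximate convex functions by their dilations, and
we normalise these so that they increase. For an integrable convex function
$f$ on $P$ and $0<r<1$, let
\[ f_r(x)=\frac{f(rx)-\bar f}{r}. \]
This is convex and continuous on the neighbourhood $r^{-1}P$ of
$\overline P$. Jensen's inequality gives $f(0)\leqslant\bar f$, so for $r<s$
convexity gives $f(rx)\leqslant\frac rs f(sx)+(1-\frac rs)\bar f$. In other
words
\begin{equation}\label{eq:mono}
  f_r\leqslant f_s\quad\text{on }\overline P,\qquad\text{for }0<r<s<1.
\end{equation}
By continuity, the limit of $f_r$ as $r\to1$ is $f-\bar f$ on $P$, and also
on $P^*$ if $f\in\cC_1$.

\section{The optimal destabiliser}\label{sec:optimal}

\begin{thm}\label{thm:main}
  On an unstable toric variety, $W$ attains its minimum over
  $\cC\setminus\{0\}$. The minimisers are the positive multiples of a single
  function $\Phi$ with $\cL(\Phi)=-\Vert\Phi\Vert^2$. The function
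  $B=\hat S-\Phi$ satisfies
  \begin{equation}\label{eq:cond}
    \cL_B\geqslant0\ \text{ on }\cC,\qquad \cL_B(\Phi)=0,
  \end{equation}
  and $\Phi$ is the only element of $\cC$ for which these two conditions
  hold.
\end{thm}

\begin{proof}
  Proposition~\ref{prop:proj} below provides a function $\Phi\in\cC$
  satisfying (\ref{eq:cond}). Since
  $\cL_B(f)=\cL(f)+\langle\Phi,f\rangle$, these conditions say that
  \[ \cL(f)\geqslant-\langle\Phi,f\rangle\ \text{ for all }f\in\cC,
     \qquad \cL(\Phi)=-\Vert\Phi\Vert^2. \]
  Instability forces $\Phi\neq0$. By the Cauchy-Schwarz inequality
  $W(f)\geqslant-\Vert\Phi\Vert=W(\Phi)$, with equality exactly when $f$ is
  a positive multiple of $\Phi$.

  If $\Psi\in\cC$ and $\hat S-\Psi$ also satisfy (\ref{eq:cond}), the same
  argument shows that $\Psi$ is a minimiser and that the minimum is
  $-\Vert\Psi\Vert$. So $\Psi$ is a positive multiple of $\Phi$ with the
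  same norm, and $\Psi=\Phi$.
\end{proof}

\begin{prop}\label{prop:proj}
  The set $E$ has a unique point $B$ nearest to $\hat S$. The function
  $\Phi=\hat S-B$ belongs to $\cC$, and $\cL_B(\Phi)=0$.
\end{prop}

For the proof we need some explicit elements of $E$.

\begin{lem}\label{lem:collar}
  For each $0<t<1$ there is a function $g_t$ such that $\hat S+g_t\in E$ and
  \[ \int_{\partial P}f_t\,d\sigma\leqslant\langle g_t,f\rangle
     \quad\text{for every convex }f\in L^2(P). \]
\end{lem}

\begin{proof}
  Define a bounded function $k$ on $P$ by $k(ry)=[(1-t)c(y)r^n]^{-1}$ for
  $r>t$, and $k=0$ elsewhere. Put $g_t=k-\bar k$. By (\ref{eq:polar}),
  \[ \langle g_t,f\rangle=\langle k,f-\bar f\rangle
     =\frac1{1-t}\int_t^1\left(\int_{\partial P}f_r\,d\sigma\right)dr. \]
  By (\ref{eq:mono}) this average is at least
  $\int_{\partial P}f_t\,d\sigma$. If $f\in\cC$, then
  $f_r\leqslant f-\bar f$ on $P^*$, so by (\ref{eq:L}) the average is at
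  most $\cL(f)$. This says that $\hat S+g_t\in E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
  The set $E$ is an intersection of closed half spaces, and it is non-empty
  by the lemma. By (a) the nearest point $B$ exists and is unique, and
  \begin{equation}\label{eq:proj}
    \langle\Phi,h-B\rangle\leqslant0\quad\text{for all }h\in E.
  \end{equation}
  Since $\pm1\in\cC$, every element of $E$ has mean $\hat S$. In particular
  $\bar\Phi=0$.

  \emph{Convexity.} Let $\psi\in C_c^\infty(P)$ be non-negative, let
  $v\in\mathbf{R}^n$, and put $h=B-\partial_v^2\psi$. For $f\in\cC$ we have
  $\cL_h(f)=\cL_B(f)+\langle f,\partial_v^2\psi\rangle\geqslant0$ by (b), so
  $h\in E$. Now (\ref{eq:proj}) reads
  $\langle\Phi,\partial_v^2\psi\rangle\geqslant0$. By (b) again, we may take
  $\Phi$ to be a convex function on $P$.

  \emph{The boundary integral.} The functions $\Phi_t$ increase with $t$ on
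  $\overline P$, and tend to $\Phi$ on $P$. Their limit therefore extends
  $\Phi$ to a lower semicontinuous convex function
  $\overline P\to(-\infty,\infty]$, which is bounded below. Take
  $h=\hat S+g_t$ in (\ref{eq:proj}), so that $h-B=g_t+\Phi$. Together with
  the lemma this gives
  \[ \int_{\partial P}\Phi_t\,d\sigma\leqslant\langle g_t,\Phi\rangle
     \leqslant-\Vert\Phi\Vert^2. \]
  By monotone convergence $\Phi$ is integrable on $\partial P$, and
  \begin{equation}\label{eq:bdry}
    \int_{\partial P}\Phi\,d\sigma+\Vert\Phi\Vert^2\leqslant0.
  \end{equation}

  \emph{Continuity on $P^*$.} Let $F$ be the relative interior of a facet.
  The subset of $F$ where $\Phi$ is finite is convex and dense, so it is all
  of $F$. Thus $\Phi|_F$ is a finite convex function, and so is continuous.
  If $x=ry$ tends to $y_0\in F$, then $r\to1$, and $y$ eventually lies in
  $F$ and tends to $y_0$. Hence
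  \[ \Phi(x)\leqslant r\Phi(y)+(1-r)\Phi(0)\longrightarrow\Phi(y_0). \]
  So $\Phi$ is upper as well as lower semicontinuous at $y_0$.

  We have shown that $\Phi\in\cC$. Since $\bar\Phi=0$, the left hand side of
  (\ref{eq:bdry}) equals $\cL_B(\Phi)$. This is non-negative because
  $B\in E$, so it vanishes.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The second description
of the optimal destabiliser, \cite[Proposition 8]{Sze08}, is contained in
the construction.

\begin{prop}\label{prop:least}
  Every $h\in E$ satisfies
  $\Vert h-B\Vert^2\leqslant\Vert h\Vert^2-\Vert B\Vert^2$. In particular
  $B$ is the unique element of least norm in $E$.
\end{prop}

\begin{proof}
  Since $h-B$ has mean zero, (\ref{eq:proj}) says that
  $\langle B,h-B\rangle\geqslant0$. Now expand $\Vert B+(h-B)\Vert^2$.
\end{proof}

\begin{rem}\leavevmode
  \begin{enumerate}
    \item Nothing is lost by testing only against $\cC$. Let $f$ be any
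      convex function on $P^*$ that is integrable on $\partial P$. It is
      bounded below and $f(ry)\leqslant rf(y)+(1-r)f(0)$, so it is
      integrable on $P$. The functions $f_r\in\cC$ increase to $f-\bar f$ on
      $P$ and are at most $f-\bar f$ on $P^*$. Since $\Phi$ is bounded
      below, monotone convergence gives
      \[ \lim_{r\to1}\cL(f_r)\leqslant\cL(f),\qquad
         0\leqslant\lim_{r\to1}\cL_B(f_r)\leqslant\cL_B(f)\leqslant\infty. \]
      So allowing such $f$ does not change the meaning of instability, and
      $\cL_B(f)\geqslant0$ holds for all of them.
    \item The proof also applies when $d\sigma$ vanishes on some facets. One
      omits these facets from $P^*$, and sets $k=0$ on the cones over them.
  \end{enumerate}
\end{rem}

\section{Decomposition into semistable pieces}\label{sec:HN}

Let $Q$ be a polytope with a finite measure $d\tau$ on its boundary. There
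is a unique affine function $A$ such that
$\int_{\partial Q}f\,d\tau-\int_Q Af\,d\mu$ vanishes for all affine $f$.
Following~\cite{Sze08}, we call $(Q,d\tau)$ \emph{semistable} if this
expression is non-negative for all integrable convex $f$. The next result is
\cite[Theorem 13]{Sze08}, and is the toric analogue of the Harder-Narasimhan
filtration.

\begin{thm}\label{thm:HN}
  Assume that $\Phi$ is piecewise linear, with maximal domains of linearity
  $Q_1,\dots,Q_m$. Give $\partial Q_i$ the measure $d\sigma_i$ which equals
  $d\sigma$ on $\partial Q_i\cap\partial P$ and is zero elsewhere. Then each
  $(Q_i,d\sigma_i)$ is semistable.
\end{thm}

\begin{proof}
  Write $\Phi=\max_j\ell_j$, where $\ell_j$ is the affine function equal to
  $\Phi$ on $Q_j$. Fix $i$, and first let $f$ be convex on all of
  $\mathbf{R}^n$. For $\epsilon>0$ the function
  \[ G_\epsilon=\max\Big\{\ell_i+\epsilon f,\ \max_{j\neq i}\ell_j\Big\} \]
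  belongs to $\cC$, so $\cL_B(G_\epsilon)-\cL_B(\Phi)\geqslant0$ by
  (\ref{eq:cond}). The quotient $(G_\epsilon-\Phi)/\epsilon$ is bounded in
  absolute value by $|f|$. Away from the hyperplanes $\{\ell_j=\ell_l\}$,
  $j\neq l$, its limit as $\epsilon\to0$ is $f$ on $\overline{Q}_i$ and zero
  on the rest of $\overline P$. Each of these hyperplanes separates two of
  the pieces, so it meets $P$ and contains no facet of $P$. It is therefore
  null for both $d\mu$ and $d\sigma$, and dominated convergence gives
  \begin{equation}\label{eq:piece}
    \int_{\partial Q_i}f\,d\sigma_i-\int_{Q_i}Bf\,d\mu\geqslant0.
  \end{equation}
  A general integrable convex $f$ is, in the interior of $Q_i$, an
  increasing limit of maxima of finitely many supporting affine functions.
  These lie below $f$ on the boundary too, so (\ref{eq:piece}) still holds.
  Finally $B$ is affine on $Q_i$, and applying (\ref{eq:piece}) to $\pm f$
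  for affine $f$ shows that it is the function $A$ of $(Q_i,d\sigma_i)$.
\end{proof}

\section{The Calabi flow}\label{sec:Calabi}

Now let the variety be smooth, and let $\cS$ be the set of symplectic
potentials of torus invariant K\"ahler metrics in the given class. We recall
the standard facts about these (Guillemin~\cite{Gui94}, Abreu~\cite{Abr98},
Donaldson~\cite{Don02}). Each $u\in\cS$ is continuous on $\overline P$, and
is smooth on $P$ with positive definite Hessian $(u_{ij})$. The inverse
matrix $(u^{ij})$, the scalar curvature $S(u)=-(u^{ij})_{ij}$, and the
difference of any two potentials are smooth on $\overline P$. Donaldson's
integration by parts formula~\cite[Section 3.3]{Don02} states that
\begin{equation}\label{eq:parts}
  \cL_{S(u)}(f)=\int_P u^{ij}f_{ij}\,d\mu
\end{equation}
for $f$ convex and continuous on $\overline P$ and smooth on $P$. By
linearity it also holds for every $f\in C^\infty(\overline P)$.

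It follows that $S(u)\in E$. Indeed, for $f\in\cC$ the function $f_r$ is the
uniform limit on $\overline P$ of its mollifications. Hence
$\cL_{S(u)}(f_r)\geqslant0$, and we let $r\to1$, noting that $\cL_{S(u)}$
vanishes on constants.

The Calabi flow is the equation $\partial_tu_t=-S(u_t)$, and
$\Vert S(u_t)\Vert$ is non-increasing along it (Calabi~\cite{Cal82}). The
following is \cite[Theorem 16]{Sze08}. It is analogous to Pazy's
theorem~\cite{Paz71} on the asymptotic velocity of contractions of a Hilbert
space.

\begin{thm}\label{thm:flow}
  If the Calabi flow has a smooth solution $u_t\in\cS$ for
  $0\leqslant t<\infty$, then $S(u_t)\to\hat S-\Phi$ in $L^2(P)$, and
  \[ \inf_{u\in\cS}\Vert S(u)-\hat S\Vert=\Vert\Phi\Vert. \]
\end{thm}

As in~\cite{Sze08} we differentiate one of Donaldson's generalised Mabuchi
functionals along the flow. Moving its density slightly away from $B$ makes
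the functional bounded below, so that no growth estimates for $u_t$ are
needed.

\begin{proof}
  Write $S_t=S(u_t)$, fix $0<\epsilon<1$, and put
  $h=(1-\epsilon)B+\epsilon S_0$. The matrix
  $M_t=\big(u_0^{ik}(u_t)_{kj}\big)$ has positive eigenvalues. Both it and
  its inverse are smooth on $\overline P$, because $u_t-u_0$ is. Define
  \[ \mathcal{F}(t)=\cL_h(u_t)-\int_P\log\det M_t\,d\mu. \]
  Since $B\in E$, we have $\cL_h(u_t)\geqslant\epsilon\cL_{S_0}(u_t)$. Using
  (\ref{eq:parts}), and the inequality
  $\epsilon\lambda-\log\lambda\geqslant1+\log\epsilon$ for each eigenvalue
  $\lambda$ of $M_t$, we obtain
  \[ \mathcal{F}(t)\geqslant
     \int_P\big(\epsilon\,\mathrm{Tr}\,M_t-\log\det M_t\big)\,d\mu
     \geqslant n(1+\log\epsilon)\,\mu(P). \]
  On the other hand, by (\ref{eq:parts}) again,
  \[ \mathcal{F}'(t)=-\cL_h(S_t)+\int_P u_t^{ij}(S_t)_{ij}\,d\mu
     =\langle h-S_t,S_t\rangle
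     \leqslant\tfrac12\big(\Vert h\Vert^2-\Vert S_t\Vert^2\big). \]
  Since $\mathcal{F}$ is bounded below and $\Vert S_t\Vert$ is
  non-increasing, we must have $\lim\Vert S_t\Vert\leqslant\Vert h\Vert$.
  Letting $\epsilon\to0$ gives $\lim\Vert S_t\Vert\leqslant\Vert B\Vert$.
  As $S_t\in E$, Proposition~\ref{prop:least} shows that $S_t\to B$ in
  $L^2$.

  For any $u\in\cS$ we have $S(u)\in E$, so
  $\Vert S(u)-\hat S\Vert\geqslant\Vert B-\hat S\Vert=\Vert\Phi\Vert$ by the
  definition of $B$. This bound is approached along the flow.
\end{proof}

Hisamoto~\cite{His26} has recently obtained the corresponding formula for
the infimum of the Calabi functional on every K-unstable polarised manifold,
with no assumption on the flow, by much deeper methods.

\end{document}
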